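\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\F}{\mathbb F_2}
\newcommand{\RM}{\operatorname{RM}}
\newcommand{\NL}{\operatorname{NL}}
\newcommand{\M}[1]{\lVert #1\rVert_\infty}
\newcommand{\one}{\mathbf 1}
\newcommand{\NW}{\widetilde W}
\newcommand{\PP}{\mathcal P}
\newcommand{\eps}{\varepsilon}

\title{The Covering Radius of $\RM(1,n)$ is\\ Asymptotically Attained by Quartics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-1.5em}

Write $\rho(1,n)$ for the covering radius of $\RM(1,n)$, and $\rho_d(1,n)$ for
its covering radius in $\RM(d,n)$, that is, the largest nonlinearity of an
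$n$-variable Boolean function of degree at most $d$. For odd $n$,
\[
 2^{n-1}-2^{(n-1)/2}=\rho_2(1,n)\le\rho_3(1,n)\le\rho_4(1,n)
 \le\rho(1,n)<2^{n-1}-2^{n/2-1}.
\]
Patterson and Wiedemann \cite{PW} showed that $\rho(1,n)$ can exceed the
quadratic bound on the left. This first happens at $n=9$, where the value is
$242$ \cite{KY,HSS,Li,WLW}. They conjectured that the bound on the right is
asymptotically sharp, and Schmidt \cite{S} proved this with no control on the
degree. Results in low degree point the other way: $\rho_3(1,n)$ equals the
quadratic bound for odd $n\le13$ \cite{La,H3}, and so does $\rho_4(1,9)$
\cite{H4}. We know of no earlier quartic exceeding that bound in any odd
dimension.

We prove that the Patterson--Wiedemann conjecture already holds in degree four:
\[
 \rho_4(1,n)=2^{n-1}-(1+o(1))\,2^{n/2-1}.
\]
The reason is that every Walsh spectrum is reproduced in magnitude by a
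quartic, up to rescaling and an error of $5/2$, in a dimension of the same
parity (Theorem~\ref{thm:transfer}). We deduce that Parseval's identity is
asymptotically the only restriction on the Walsh magnitudes of quartics
(Theorem~\ref{thm:spectra}). The proofs are elementary, and use neither
Schmidt's theorem nor a computer.

\section{Preliminaries}

A \emph{space} is a finite-dimensional vector space over $\F$ with a fixed
basis. The words quadratic, cubic and quartic mean degree at most two, three
and four over $\F$. For a real function $\phi$ on a space $X$, let
$W_\phi(a)=\sum_x\phi(x)(-1)^{a\cdot x}$. For Boolean $f$, let
\[
 s_f=(-1)^f,\quad W_f=W_{s_f},\quad
 \NW_f=|X|^{-1/2}W_f,\quad \hat f=|X|^{-1}W_f.
\]
By Parseval, $\NW_f$ has mean square one and $\sum_a\hat f(a)^2=1$. We call
$\sum_{a\in G}\hat f(a)^2$ the \emph{energy} of a set $G$. In dimension $n$,
\begin{equation}\label{eq:nl}
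 \NL(f)=2^{n-1}-2^{n/2-1}\M{\NW_f}.
\end{equation}

For real functions $u,v$ on finite sets, write $v\approx_\eta u$ if there is
a map $\tau$ from the domain of $v$ onto that of $u$, with all fibers of the
same size, such that
\[
 \bigl||v(a)|-|u(\tau(a))|\bigr|\le\eta\quad\text{for every }a.
\]
Such relations can be chained, and the errors add. If $f'$ is $f$ plus a
product of two new variables, then $\NW_{f'}\approx_0\NW_f$.
If $\Lambda(v)=Bv+x_0$ is an injective affine map, then
\begin{equation}\label{eq:copy}
 \sum_v\phi(v)(-1)^{\alpha\cdot\Lambda(v)}=\pm W_\phi(B^T\alpha),
\end{equation}
and $B^T$ is a linear surjection, so its fibers have equal size.

The first lemma replaces an arbitrary map by a family of affine maps. It is a
perfect randomized encoding in the sense of \cite{IK,AIK}.

\begin{lemma}\label{lem:table}
Let $\pi:C\to Z$ be any map between spaces. There are spaces $R,Y$ with
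$|Y|=|R||Z|$, a map $D:Y\to Z$ with all fibers of size $|R|$, and injective
affine maps $E_r:C\to Y$ for $r\in R$, such that for each $c\in C$ the map
$r\mapsto E_r(c)$ is a bijection from $R$ onto $D^{-1}(\pi(c))$.
\end{lemma}
\begin{proof}
Let $C=\F^b$. Let $Y$ consist of the pairs $(c',F)$ with $c'\in C$ and
$F:C\to Z$ an arbitrary function, and put $D(c',F)=F(c')$. Let $R$ consist of
the tuples $r=(d,r_1,\ldots,r_b)$, where $d\in C$ and $r_i:\F^{b-i}\to Z$ is
arbitrary. The sizes are as stated. Define
\[
 E_r(c)=\Bigl(c+d,\ \
 z\mapsto\pi(z+d)+\sum_{i=1}^b(z_i+c_i+d_i)\,r_i(z_{i+1},\ldots,z_b)\Bigr).
\]
This is affine and injective in $c$. Fix $c$. Choosing $d$ amounts to choosing
$c'=c+d$. Every function $C\to Z$ vanishing at $c'$ has a unique expression
$\sum_i(z_i+c_i')r_i(z_{i+1},\ldots,z_b)$: expand it in the variables
$z_i+c_i'$ and group the monomials by their first variable. So as
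$r_1,\ldots,r_b$ vary, the second component runs once through all $F$ with
$F(c')=\pi(c'+d)=\pi(c)$.
\end{proof}

The second lemma is our source of quartics. It uses the degree reduction of
Bass, Connell and Wright \cite{BCW}, arranged so that the fibers of a given
map are moved only by affine maps.

\begin{lemma}\label{lem:degree}
Let $w:X\to C$ and $\pi:C\to Z$ be maps between spaces, and let $q$ be a
quadratic on $X$. Suppose each coordinate of $w$ is a sum of products
\begin{equation}\label{eq:product}
 q_1\cdots q_d\,\ell,\qquad d\ge0,
\end{equation}
where $\ell$ is affine and each $q_i$ is a quadratic that is constant on every
fiber of $w$. Then there are spaces $X',Y'$ with $|X'|/|Y'|=|X|/|Z|$, a
quartic $f$ on $X'\times Y'$, a surjection $D':Y'\to Z$, and injective affine
maps $\Lambda_{\beta,c}:X\to X'$ such that
\begin{equation}\label{eq:quartic}
 \NW_f(\alpha,\beta)=\sqrt{\frac{|Z|}{|X|}}
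 \sum_{c:\,\pi(c)=D'(\beta)}\ \sum_{x:\,w(x)=c}
 s_q(x)(-1)^{\alpha\cdot\Lambda_{\beta,c}(x)}.
\end{equation}
\end{lemma}
\begin{proof}
It suffices to find $X'=X\times R'$, $Y'$ and $D'$ as above, together with a
cubic map $\Psi:X'\to Y'$ whose fibers are
\begin{equation}\label{eq:fibers}
 \Psi^{-1}(\beta)=\bigsqcup_{c:\,\pi(c)=D'(\beta)}
 \Lambda_{\beta,c}\bigl(w^{-1}(c)\bigr),
\end{equation}
where each $\Lambda_{\beta,c}$ is affine and has first component $x$. Indeed,
for $x'=(x,r')$ put $f(x',y)=y\cdot\Psi(x')+q(x)$. Summing over $y$ then gives
\eqref{eq:quartic}.

Start with $\Psi(x,r)=E_r(w(x))$ and $D'=D$ from Lemma~\ref{lem:table}. This
meets every requirement except the degree. Here $\Lambda_{\beta,c}(x)=(x,r)$
for the unique $r$ with $E_r(c)=\beta$. Call the sets on the right of
\eqref{eq:fibers} \emph{cells}. The coordinates of $r$ are constant on cells,
and $E_r$ is affine with coefficients that are polynomials in $r$. Hence each
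coordinate of $\Psi$ is a sum of products \eqref{eq:product} in which every
$q_i$ is constant on cells. Give such a product the weight $1+\sum_i\deg q_i$,
which bounds its degree.

Suppose one product has weight $e\ge4$. Write it as $PQ$, where $P$ is either
one $q_i$ of degree two or a product of two of degree one. Then $Q$ has weight
$e-2$. On each cell, $P$ is constant and $Q$ agrees with an affine function.
Adjoin two variables $u,v$, append the coordinates $u+P$ and $v+Q$ to $\Psi$,
and add $(u+P)(v+Q)$ to the coordinate containing $PQ$. The last step merely
permutes the target. The new fibers are therefore the sets
\[
 \bigl\{(x',\,P(x')+\beta_1,\,Q(x')+\beta_2):x'\in\Psi^{-1}(\beta)\bigr\},
 \qquad \beta\in Y',\quad\beta_1,\beta_2\in\F.
\]
Assign to such a fiber the old value $D'(\beta)$. Then \eqref{eq:fibers}
persists, the ratio $|X'|/|Y'|$ is unchanged, and $u$ and all the old $q_i$
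are constant on the new cells.

The product $PQ$ has become $uQ+Pv+uv$, whose terms have weights $e-1$, $3$
and $2$. The terms in the appended coordinates also have weight less than $e$.
So repeating this step on products of largest weight terminates, and the
resulting $\Psi$ is cubic.
\end{proof}

\section{Two Operations on Spectra}

The degree is unrestricted in this section. We show that Fourier coefficients
can be split, and that they can be regrouped at will.

\begin{lemma}\label{lem:split}
Let $g$ be Boolean on $C$, and let $a:C\to\mathbb Z$. There are an integer
$J\ge\max a$ and a Boolean function $g'$ such that the nonzero values of
$\hat g'$ are as follows: each $\beta$ with $\hat g(\beta)\ne0$ contributes
$4^{J-a(\beta)}$ values of magnitude $2^{a(\beta)-J}|\hat g(\beta)|$.
\end{lemma}
\begin{proof}
Choose an integer $a_0$ with $a+a_0\ge0$. Let $\beta_1,\beta_2,\ldots$ list
each $\beta$ exactly $a(\beta)+a_0$ times, and let $J+a_0$ be the length of
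the list. With new variables $t_l\in\F$ and $u_l\in C$, put
$g'=g(x+\sum_lt_lu_l)+\sum_lt_l(\beta_l\cdot u_l)$. Then
\[
 s_{g'}=\sum_\beta\hat g(\beta)(-1)^{\beta\cdot x}
 \prod_l(-1)^{t_l\,(\beta+\beta_l)\cdot u_l}.
\]
The $l$th factor is one if $\beta_l=\beta$. Each of the other $J-a(\beta)$
factors has four nonzero Fourier coefficients, all of magnitude $1/2$. The
factors involve disjoint variables.
\end{proof}

\begin{lemma}\label{lem:regroup}
Let $g$ be Boolean on $C$, let $\pi:C\to Z$ be any map to a space, and take
$R,Y,D$ from Lemma~\ref{lem:table}. There is a Boolean function $h$ on
$R\times Y$ with
\[
 \NW_h(\alpha,\beta)=\sqrt{|Z|}\sum_{c:\,\pi(c)=D(\beta)}\pm\hat g(c).
\]
Its number of variables has the parity of $\dim Z$.
\end{lemma}
\begin{proof}
Write $E_r(c)=B_rc+b_r$ and put $h(r,y)=g(B_r^Ty)+b_r\cdot y$. Then
$s_h(r,y)=\sum_c\hat g(c)(-1)^{y\cdot E_r(c)}$, so
\[
 W_h(\alpha,\beta)=|Y|\sum_{(r,c):\,E_r(c)=\beta}(-1)^{\alpha\cdot r}\hat g(c).
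\]
Each $c$ with $\pi(c)=D(\beta)$ occurs exactly once, and no other $c$ occurs.
Now use $|Y|=|R||Z|$.
\end{proof}

Splitting changes magnitudes only by powers of two. The next lemma supplies
all other scales, including the factor $\sqrt2$ needed in odd dimension.

\begin{lemma}\label{lem:scale}
Let $0<\theta\le1$ and $0<\eps<1/2$. There is a Boolean function $g$ for which
the frequencies $\beta$ satisfying
\begin{equation}\label{eq:scale}
 (1-2\eps)\theta^2\le4^a\hat g(\beta)^2\le(1-\eps)\theta^2
 \quad\text{for some integer }a\ge0
\end{equation}
have energy at least $1-\eps$.
\end{lemma}
\begin{proof}
Put $\delta=2^{1-i}$, and let $k$ be least with
$(1-\delta)^{2k}\le(1-3\eps/2)\theta^2$. As $i\to\infty$, the left side tends
to the right side and $k\delta$ stays bounded. On $(\F^i)^k$ let
$g=\sum_l\one_{\{x_l=0\}}$. If $j$ of the $k$ blocks of $\beta$ are nonzero,
then
\[
 \hat g(\beta)^2=4^{-(i-1)j}(1-\delta)^{2k-2j}.
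\]
Under the probability distribution $\hat g^2$, the mean of $j$ is
$k(1-(1-\delta)^2)\le2k\delta$. By Markov's inequality there is a $j_0$,
independent of $i$, such that the frequencies with $j\le j_0$ have energy at
least $1-\eps$. For large $i$ they all satisfy \eqref{eq:scale} with
$a=(i-1)j$.
\end{proof}

\begin{proposition}\label{prop:seed}
Let $s$ be a power of two, and let $\lambda=(\lambda_1,\ldots,\lambda_s)$ be
nonnegative with mean square one. For each $\eta>0$ there are Boolean
functions $h$, in dimensions of both parities, with
$\NW_h\approx_\eta\lambda$.
\end{proposition}
\begin{proof}
After a small perturbation, we may assume that the $\lambda_j^2$ are positive
dyadic rationals with sum $s$. Choose $\kappa\in\{1,2\}$ so that
$\log_2(\kappa s)$ has the desired parity, and put
$\theta_j=\lambda_j/\sqrt{\kappa s}$. Then $\sum_j\kappa\theta_j^2=1$.

Fix a small $\eps$, and take $g_j$ from Lemma~\ref{lem:scale} with
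$\theta=\theta_j$. Adding unused variables, we put all the $g_j$ on one space.
Choose a space $T$ and a map $t\mapsto j(t)$ taking the value $j$ on a
fraction $\kappa\theta_j^2$ of $T$. Define
\[
 g(t,t',x)=t\cdot t'+g_{j(t)}(x),\quad\text{so that}\quad
 \hat g(\alpha,\alpha',\gamma)=\pm|T|^{-1}\hat g_{j(\alpha')}(\gamma).
\]
Consider the frequencies $\beta=(\alpha,\alpha',\gamma)$ with $j(\alpha')=j$
that satisfy \eqref{eq:scale} for $\theta_j$, say with exponent $a(\beta)$.
They have energy at least $(1-\eps)\kappa\theta_j^2$. By the upper bound in
\eqref{eq:scale}, the numbers $4^{-a(\beta)}$ have sum at least $\kappa$. Add
these numbers in decreasing order. Both $\kappa$ and each partial sum are
multiples of the next term, so some partial sum equals $\kappa$. This gives
disjoint sets $G_j$ with
\[
 \sum_{\beta\in G_j}4^{-a(\beta)}=\kappa.
\]
By the lower bound in \eqref{eq:scale}, $G_j$ has energy at least
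$(1-2\eps)\kappa\theta_j^2$. Hence the set $G_0$ of all remaining $\beta$ with
$\hat g(\beta)\ne0$ has energy at most $2\eps$. For $\beta\in G_0$, define the
integer $a(\beta)$ afresh by
\[
 \frac{2\eps}{\kappa s}\le4^{a(\beta)}\hat g(\beta)^2<\frac{8\eps}{\kappa s},
 \qquad\text{so that}\qquad\sum_{\beta\in G_0}4^{-a(\beta)}\le\kappa s.
\]

Apply Lemma~\ref{lem:split}, and let $Z$ be a space of size $\kappa s4^J$.
For $j\ge1$, the set $G_j$ yields exactly $|Z|/s$ coefficients. After
multiplication by $\sqrt{|Z|}$, their magnitudes lie between
$(1-2\eps)\lambda_j$ and $\lambda_j$. The set $G_0$ yields at most $|Z|$
coefficients, of magnitude below $\sqrt{8\eps}$ on the same scale.
Let $\pi$ send the frequencies of the first kind bijectively to $Z$, those of
the second kind injectively, and the rest anywhere. Lemma~\ref{lem:regroup}
gives $h$, with error at most $2\eps\max_j\lambda_j+\sqrt{8\eps}$.
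\end{proof}

\section{Selection}

We shall twice meet a map $\sigma$ of which only the zero fiber is useful.
Among many independent copies, some copy nearly always lies in that fiber. The
following map lets one such copy vary and records all the others.

Let $K$ be a finite field of characteristic two and $A$ a finite set. Call a
pair of maps $x:A\to K$ and $\sigma:A\to K^b$ \emph{admissible} if
$a\mapsto(x(a),\sigma(a))$ is injective, the set $A_0=\sigma^{-1}(0)$ is
nonempty, and at least $|K|$ values of $\sigma$ are attained exactly once.
For a nonempty set $T\subseteq K^2$ and $(t,a)\in T\times A^k$, put
\[
 \Sigma=\Sigma(t,a)=(t,\sigma(a_1),\ldots,\sigma(a_k)).
\]
Let $\PP_0$ be the set of values $p=(t,p_1,\ldots,p_k)$ of $\Sigma$ with some
$p_j=0$, and let $j(p)$ be the least such $j$. For $\PP\subseteq\PP_0$, define
on $\Omega=T\times A^k\times K^\PP$ the map
\begin{equation}\label{eq:label}
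 c(t,a,\xi)=\Bigl(\Sigma,\ \ \bigl(\xi_p(\Sigma+p)\bigr)_{p\in\PP},\ \
 \Bigl(x(a_j)+\sum_{p\in\PP,\ j(p)=j}\xi_p\Bigr)_{1\le j\le k}\Bigr).
\end{equation}
Here $\xi_p(\Sigma+p)$ is a scalar times a vector over $K$.

\begin{lemma}\label{lem:select}
Let $(x,\sigma)$ be admissible. A point with $\Sigma\notin\PP$ is alone in its
fiber of $c$. The fiber of a point with $\Sigma=p\in\PP$ is obtained by letting
$a_{j(p)}$ range over $A_0$, while $x(a_{j(p)})+\xi_p$ and all coordinates
other than $a_{j(p)},\xi_p$ stay fixed. Call these fibers \emph{large}. For
every integer $N$ with
\begin{equation}\label{eq:range}
 0\le N\le\frac{|T||A|^k}{|A_0|}
 \Bigl(1-\Bigl(1-\frac{|A_0|}{|A|}\Bigr)^k\Bigr),
\end{equation}
one can choose $\PP$ so that there are exactly $N|K^\PP|$ large fibers.
\end{lemma}
\begin{proof}
The first two components of \eqref{eq:label} determine $\xi_{p'}$ for every
$p'\ne\Sigma$. If $\Sigma\notin\PP$, the third then determines every $x(a_j)$,
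and hence every $a_j$. If $\Sigma=p\in\PP$, it determines $a_j$ for
$j\ne j(p)$, and also $x(a_{j(p)})+\xi_p$. Conversely, the stated changes leave
$c$ unaltered, since $\xi_p(\Sigma+p)=0$.

Thus $p\in\PP$ accounts for $n_p|K^\PP|$ large fibers, where
$n_p=\prod_{j\ne j(p)}|\sigma^{-1}(p_j)|$. The sum of the $n_p$ over $\PP_0$ is
the right side of \eqref{eq:range}. Each $n_p$ is at most $|K|^{k-1}$, because
$x$ is injective on the fibers of $\sigma$. At least $|K|^{k-1}$ of them equal
one: take $p_1=0$, and let $p_2,\ldots,p_k$ be values attained once. If the
ones are listed first, each $n_p$ is at most one plus the sum of its
predecessors. Every integer from zero to the total is therefore a subset sum.
\end{proof}

\section{Two Reductions}

A \emph{signed quadric intersection} on a space $V$ is a function
$\phi=s_q\one_S$, where $q$ is quadratic and $S\subseteq V$ is the common zero
set of some quadratics. Its \emph{size} is $|S|$.

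\subsection{From a Boolean Function to Quadrics}

\begin{proposition}\label{prop:inner}
Let $g$ be any Boolean function on $m\ge2$ variables. There are a power of two
$L\ge4$ and a signed quadric intersection $\phi$ of size $2^mL^2-(L/2)^2$ such
that
\[
 L^{-1}W_\phi\approx_2W_g.
\]
\end{proposition}
\begin{proof}
Identify the domain of $g$ additively with the field $K$ of order $2^m$. Let
$A=K\times\F^{K^*}$, with elements $(x,\gamma)$, and put
\[
 \sigma(x,\gamma)=\Bigl(\bigl(\gamma_v(x+v)\bigr)_{v\in K^*},\ \
 1+\sum_v\gamma_v\Bigr).
\]
Given $x$, the value of $\sigma$ determines $\gamma_v$ for $v\ne x$, and then
the remaining bit, if any. If $\gamma_v=1$ for some $v\ne x$, the value of
$\sigma$ also determines $x$. This applies to the $|K|$ points at which every
$\gamma_v$ is one. Finally,
\[
 A_0=\{(v,e_v):v\in K^*\},
\]
where $e_v$ is the unit vector. So $(x,\sigma)$ is admissible. On $A_0$, the
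\emph{linear} form $\sum_vg(v)\gamma_v$ takes the value $g(x)$.

Use Lemma~\ref{lem:select} with $|T|=4\cdot2^m-1$ and $N=4|A|^k$. This is
allowed for large $k$, since $|T|>4|A_0|$. Write $\Omega=T\times X\times G$.
Here $u\in X=K^k\times K^\PP$ collects the $x_j$ and the $\xi_p$, and
$\gamma\in G=(\F^{K^*})^k$ collects the bits. Define $\ell\in G$ by
$\ell\cdot\gamma=\sum_j\sum_vg(v)\gamma_{j,v}$.

There are $4|X||G|$ large fibers, each with $2^m-1$ points, and so there are
$3|X||G|$ other points. Let $Z$ be a space of size $4|X||G|$. Choose a map
$\pi$ from the target of $c$ to $Z$ that sends the values on large fibers
bijectively to $Z$, and the other values of $c$ injectively. Take $R,Y,D,E_r$
from Lemma~\ref{lem:table}. For each $\beta\in Y$, the solutions of
\begin{equation}\label{eq:solutions}
 E_r(c(t,u,\gamma))=\beta
\end{equation}
then consist of one large fiber, with $r$ constant, and at most one further
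solution.

We now make this equation bilinear. Let
\[
 \nu(u)=\bigl(1,\ (u_j)_j,\ (u_ju_l)_{j\le l}\bigr),
\]
where the first entry is a bit and the products are taken in $K$. Let $H_0$ be
the ambient space of these vectors, and let $H$ be a direct sum of copies of
$H_0$ indexed by $R\times T$. Let $\iota(r,t,u)\in H$ have $\nu(u)$ in slot
$(r,t)$ and zero in all other slots. The map $\iota$ is injective. Its image is
defined by quadratic equations, which say the following:
\begin{itemize}
\item the first entries of the slots have sum one;
\item the first entry of any slot times any entry of another slot is zero;
\item in each slot, every entry of the third kind is the appropriate product
of two entries of the second kind.
\end{itemize}
For fixed $t$, the map \eqref{eq:label} is affine in $\gamma$, with
coefficients of degree at most two in $u$ over $K$. These coefficients are thus
$\F$-linear in $\nu(u)$. Since $E_r$ is affine, we may define linear maps
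$b:H\to Y$ and $M:H\to\operatorname{Hom}(G,Y)$, slot by slot, so that
\[
 E_r(c(t,u,\gamma))=b(z)+M(z)\gamma\qquad\text{for }z=\iota(r,t,u).
\]
Our signed quadric intersection on $H\times Y$ is
\[
 S=\{(z,y):z\in\operatorname{im}\iota,\ M(z)^Ty=\ell\},\qquad
 \phi(z,y)=(-1)^{b(z)\cdot y}\one_S(z,y).
\]
For $z\in\operatorname{im}\iota$ the map $M(z)$ is injective, because $E_r$ is
injective and $u,\Sigma$ determine $\gamma$. Hence $M(z)^Ty=\ell$ has exactly
$L=|Y|/|G|=4|R||X|$ solutions, and
\[
 |S|=|R||T||X|L=2^mL^2-(L/2)^2.
\]

For $z\in\operatorname{im}\iota$, orthogonality gives
$\phi(z,y)=|G|^{-1}\sum_\gamma(-1)^{\ell\cdot\gamma+y\cdot(b(z)+M(z)\gamma)}$.
Therefore
\[
 L^{-1}W_\phi(\alpha,\beta)=\sum(-1)^{\ell\cdot\gamma+\alpha\cdot\iota(r,t,u)},
\]
where the sum is over the solutions of \eqref{eq:solutions}. The large fiber is
parametrized by $v\in K^*$. On it, $r$ and $t$ are constant, $\ell\cdot\gamma$
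is $g(v)$ plus a constant, and $u=u^0+vd$, where $d$ has ones in the positions
of $x_{j(p)}$ and $\xi_p$ and zeros elsewhere. The entries of $\nu(u^0+vd)$ are
$K$-linear combinations of $1,v,v^2$. Squaring is additive in $K$, so
$v\mapsto\iota(r,t,u^0+vd)$ is an injective $\F$-affine map on $K$. If
$B_\beta$ is its linear part, \eqref{eq:copy} shows that the large fiber
contributes
\[
 \pm\bigl(W_g(B_\beta^T\alpha)-s_g(0)\bigr).
\]
The further solution, if present, contributes $\pm1$. This proves the claim,
with $\tau(\alpha,\beta)=B_\beta^T\alpha$.
\end{proof}

\subsection{From Quadrics to a Quartic}

\begin{proposition}\label{prop:outer}
Let $\phi$ be a signed quadric intersection of size $2^e-4^h>0$, where $e,h$
are positive integers. There is a quartic $f$ on $n\equiv e\pmod2$ variables
such that
\[
 2^{e/2}\,\NW_f\approx_{2^h}W_\phi.
\]
\end{proposition}
\begin{proof}
Identify the domain of $\phi=s_q\one_S$ additively with a field $K$, and let
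$q_1,\ldots,q_b$ be quadratics defining $S$. On $A=K\times K$ put
\[
 \sigma(x,y)=\bigl(y,\ xy,\ q_1(x),\ldots,q_b(x)\bigr).
\]
Every point with $y\ne0$ is determined by its image, and $A_0=S\times\{0\}$.
So $(x,\sigma)$ is admissible. Use Lemma~\ref{lem:select} with $T=\{0\}$ and
$N=|A|^k/2^e$. This is allowed for large $k$, since $|S|<2^e$. Now $\Omega$ is
a space. It has $|\Omega|/2^e$ large fibers and $4^h|\Omega|/2^e$ other points.

Let $U=\F^{2h}$. On $X=\Omega\times U$, define
\[
 w(\omega,u)=\bigl(c(\omega),\ \one_{\{\Sigma\in\PP\}}\,u\bigr),\qquad
 q'(\omega,u)=\sum_{j=1}^kq(x_j)+\sum_{i=1}^hu_{2i-1}u_{2i}.
\]
The binary coordinates of $\Sigma$ are quadratics, and they are constant on the
fibers of $w$. The indicator $\one_{\{\Sigma\in\PP\}}$ is a polynomial in them.
By \eqref{eq:label}, each coordinate of $w$ is thus a sum of products of the
form \eqref{eq:product}.

The nonempty fibers of $w$ are of two kinds: a large fiber of $c$ times a point
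of $U$, and one of the other points of $\Omega$ times all of $U$. There are
exactly $|X|/2^e$ of each kind. Let $Z$ be a space of this size, and choose
$\pi$ so that every element of $Z$ receives one fiber of each kind.

Apply Lemma~\ref{lem:degree} to $w,\pi,q'$. The resulting quartic has
$\dim X'+\dim Y'\equiv e\pmod2$ variables. In \eqref{eq:quartic} the factor in
front is $2^{-e/2}$, and exactly two nonempty fibers occur. The first is the
image of $S$ under an injective affine map from $K$, and on it $q'$ is $q$ plus
a constant. The second is an injective affine image of $U$, and on it $q'$ is
bent. By \eqref{eq:copy},
\[
 2^{e/2}\,\NW_f(\alpha,\beta)=\pm W_\phi(B_\beta^T\alpha)\pm2^h,
\]
where each $B_\beta^T$ is a linear surjection.
\end{proof}

\section{The Covering Radius}

\begin{theorem}\label{thm:transfer}
For every Boolean function $g$ on $m\ge2$ variables, there is a quartic $f$ on
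$n\equiv m\pmod2$ variables such that
\[
 2^{(m-n)/2}\,W_f\approx_{5/2}W_g.
\]
\end{theorem}
\begin{proof}
Take $\phi$ and $L$ from Proposition~\ref{prop:inner}. Apply
Proposition~\ref{prop:outer} with $2^e=2^mL^2$ and $2^h=L/2$. Division by $L$
gives $2^{m/2}\NW_f\approx_{1/2}L^{-1}W_\phi\approx_2W_g$.
\end{proof}

For example, the nine-variable function of \cite{KY} has $\M{W_g}=28$. It
yields a quartic in odd dimension with $\M{\NW_f}\le30.5/\sqrt{512}<\sqrt2$,
which already exceeds the quadratic bound.

\begin{theorem}\label{thm:spectra}
Let $s$ be a power of two, let $\lambda_1,\ldots,\lambda_s\ge0$ have mean
square one, and let $\eps>0$. For every sufficiently large $n$, odd or even,
there are a quartic $f$ on $\F^n$ and a partition of $\F^n$ into $s$ parts of
equal size such that
\[
 \bigl|\,2^{-n/2}|W_f(a)|-\lambda_j\,\bigr|\le\eps
 \quad\text{for every $a$ in the $j$th part.}
\]
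In particular, there are quartics all of whose Walsh coefficients have
magnitude $(1+o(1))2^{n/2}$.
\end{theorem}
\begin{proof}
Fix a parity. Proposition~\ref{prop:seed} gives $g$ with
$\NW_g\approx_{\eps/2}\lambda$, on $m$ variables with $m$ of that parity. By
adding products of pairs of new variables, we may assume that $m\ge2$ and
$\frac52\,2^{-m/2}\le\eps/2$. Theorem~\ref{thm:transfer} then gives a quartic
with $\NW_f\approx_\eps\lambda$. Adding further such products reaches every
larger dimension of the same parity.
\end{proof}

\begin{theorem}\label{thm:main}
$\rho_4(1,n)=2^{n-1}-(1+o(1))\,2^{n/2-1}$ as $n\to\infty$. The same holds when
the maximum is restricted to balanced quartics.
\end{theorem}
\begin{proof}
The upper bound follows from \eqref{eq:nl} and Parseval. The lower bound is
Theorem~\ref{thm:spectra} with $s=1$.

For the balanced case, fix $h$ and let $U=\F^{2h}$, $Z=\F^{2h+1}$ and
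$X=Z\times U$. Apply Lemma~\ref{lem:degree} with
\[
 w(t,u)=\Bigl(t,\ u\prod_i(1+t_i)\Bigr),\qquad q=\sum_iu_{2i-1}u_{2i}.
\]
The fibers of $w$ are the sets $\{t\}\times U$ with $t\ne0$ and the single
points $(0,u)$. Let $\pi$ send the former to $t$, and the latter to distinct
nonzero elements of $Z$. By \eqref{eq:quartic} and \eqref{eq:copy}, the
resulting quartic $f_0$ has $\M{\NW_{f_0}}\le1+2^{-h}$, and
$\NW_{f_0}(\alpha,\beta)=0$ when $D'(\beta)=0$.

Add $f_0$ to a quartic from Theorem~\ref{thm:spectra} on disjoint variables.
The normalized spectra multiply, so the sum has a Walsh coefficient equal to
zero, and adding the corresponding linear function makes it balanced. For all
large $n$ this gives a balanced quartic with
$\M{\NW_f}\le(1+\eps)(1+2^{-h})$. Both $\eps$ and $h$ are arbitrary.
\end{proof}

\section{Attribution and Limitations}

Hiding a complicated map behind one of low degree, with extra inputs and
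outputs, is the idea of randomizing polynomials \cite{IK,AIK}. A randomly
shifted truth table, as in Lemma~\ref{lem:table}, is a standard device in
secure computation. The substitution in Lemma~\ref{lem:degree} is from
\cite{BCW}, and $y\cdot\Psi(x)+q(x)$ is the Maiorana--McFarland form. Selecting
one successful copy among many resembles port-based teleportation \cite{IH}.

The argument does not settle degree three. We do not know whether $\rho_3(1,n)$
ever exceeds the quadratic bound for odd $n$. The dimensions produced are
iterated exponentials in $1/\eps$, so we claim neither a useful rate of
convergence nor a new bound for any small $n$.

\end{document}
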